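\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\title{Blob algebra, Dot--Line algebra and functions on a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Espinoza and Plaza showed that the Gelfand--Tsetlin subalgebra of a truncated blob algebra is isomorphic to the Dot--Line algebra, a commutative algebra of two-color Soergel diagrams. A short proof of this theorem is given. Evaluating the polynomial representation of the KLR algebra on the cube $\{\pm1\}^n$ exhibits the blob algebra as the associated graded algebra of an algebra of matrices. Both the relations and the dimension of the Gelfand--Tsetlin subalgebra can then be read off, and this works for every residue sequence.
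\end{abstract}

\section{Introduction}

This note gives a short proof of a theorem of Espinoza and Plaza \cite{EP} that links the blob algebra of Martin and Saleur \cite{MS} with the two-color Soergel calculus of Elias \cite{E}.

The setting is that of \cite{EP}. The ground field is $\C$, $l$ is an odd integer, $q$ is a primitive $l$-th root of unity, and $m$ is an integer with $1<m<l-1$. The integers congruent to $-m$ modulo $l$ are called \emph{walls}, and they cut the real line into open intervals called \emph{alcoves}. The infinite dihedral group $W=\langle s,t : s^2=t^2=1\rangle$ acts on the line, with $s$ and $t$ reflecting in $-m$ and $l-m$. Write $\mathcal{A}^w$ for the image under $w$ of the alcove that contains $0$. Exactly $\ell(w)$ walls separate $\mathcal{A}^w$ from $0$.

The blob algebra $b_n=b_n(q,m)$ has homogeneous generators $e(\bi)$, $y_r$, $\psi_r$ of Khovanov--Lauda--Rouquier (KLR) type \cite{PR}. A pair $\lambda=(\lambda_1,\lambda_2)$ of non-negative integers with sum $n$ determines an idempotent $e(\bi^\lambda)$, and hence a truncation $b_n(\lambda)=e(\bi^\lambda)b_ne(\bi^\lambda)$. Its \emph{Gelfand--Tsetlin subalgebra} $Y_n(\lambda)$ is generated by $e(\bi^\lambda)$ and the elements $y_re(\bi^\lambda)$. On the Soergel side, an element $w\in W$ of length $N$ determines a diagram algebra $A_w$. It contains the diagrams $\X_1,\ldots,\X_N$ with one broken strand, and $\mathcal{DL}_N$ denotes the span of their square-free monomials.

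Martin and Woodcock \cite{MW} observed that the decomposition numbers of $b_n$ are values of Kazhdan--Lusztig polynomials of $W$. To account for this, Espinoza and Plaza conjectured that $b_n(\lambda)\cong A_w$ when $\lambda_1-\lambda_2\in\mathcal{A}^w$. Their main result identifies both $Y_n(\lambda)$ and $\mathcal{DL}_N$ with the \emph{Dot--Line algebra} $DL_N$, whose presentation on generators $X_1,\ldots,X_N$ is recalled in Definition \ref{def DL}. To state it, put $\mu=\min\{\lambda_1,\lambda_2\}$ and
\begin{equation}\label{levels}
\underline{j}=\begin{cases} 2\mu+m+(j-1)l, & \text{if } \lambda_1\leq\lambda_2;\\ 2\mu-m+jl, & \text{if } \lambda_1>\lambda_2.\end{cases}
\end{equation}

\begin{teo}[{\cite[Sections 3 and 7]{EP}}]\label{main}
Suppose that $\lambda_1-\lambda_2\in\mathcal{A}^w$, and let $N=\ell(w)$. Then $\mathcal{DL}_N$ is a subalgebra of $A_w$, and there are isomorphisms of graded algebras
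\[
\mathcal{DL}_N\xleftarrow{\ \eta\ } DL_N\xrightarrow{\ \Phi\ } Y_n(\lambda),\qquad \eta(X_j)=\X_j,\qquad \Phi(X_j)=Y_j:=(y_{\underline{j}+1}-y_{\underline{j}})e(\bi^\lambda).
\]
In each of the three algebras, the $2^N$ square-free monomials in these generators form a basis.
\end{teo}

The difficult half of the theorem concerns $\Phi$, and it comes down to two questions.
\begin{description}
\item[Q1] Why do the $Y_j$ generate $Y_n(\lambda)$ and satisfy the Dot--Line relations?
\item[Q2] Why do they satisfy no other relations?
\end{description}
In \cite{EP}, \textbf{Q1} is settled by a long sequence of manipulations of KLR diagrams. A second computation settles \textbf{Q2} by identifying $Y_1\cdots Y_N$ with an element of the graded cellular basis of \cite{PR}. Lobos extended this approach to certain truncations of generalized blob algebras \cite{L1}, and treated the Soergel side in arbitrary type \cite{L2}. An algebra isomorphism $b_n(\lambda)\cong A_w$ has since been constructed by Lobos, Plaza and Ryom-Hansen \cite{LPR}, and in much greater generality by Bowman, Cox and Hazi \cite{BCH}. Both constructions also rest on cellular bases and extensive diagram calculations.

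Here the two questions are answered together. The KLR algebra acts on the functions on the cube $\{\pm1\}^n$, with $y_r$ acting as the $r$-th coordinate. A dimension count then gives the following criterion (Theorem \ref{LDP}): \emph{a homogeneous element vanishes in $b_n$ if and only if it acts on these functions like an element of lower degree.} For instance, $y_r^2$ acts as $1$, so $y_r^2=0$ in $b_n$. After a change of variables, the Dot--Line relations say no more than this. In the other direction, a square-free monomial on a cube is not a polynomial of lower degree, which answers \textbf{Q2}. The only facts quoted on the blob side are the graded presentation of $b_n$, its dimension $\binom{2n}{n}$, and the polynomial representation of the KLR algebra. No KLR diagram or graded cellular basis is needed. The argument also covers all residue sequences, and not only the sequences $\bi^\lambda$ (Theorem \ref{general}).

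Two known ideas lie behind this proof. The first is to study a cyclotomic KLR algebra through a semisimple deformation, as Hu and Mathas \cite{HM} and Evseev and Mathas \cite{EM} do. The action on the cube is a seminormal form of this kind, in which only the relation on $y_1$ is deformed. The second is to obtain a graded algebra from the functions on a finite set of points by passing to leading terms, as in the work of Garsia and Procesi \cite{GP}.

The paper is organized as follows. Section 2 recalls what is needed from Soergel calculus, and Section 3 constructs $\eta$. Section 4 states the results quoted on the blob side. The criterion is proved in Section 5 and applied to an arbitrary residue sequence in Section 6. Section 7 specializes to $\bi^\lambda$ and constructs $\Phi$.

\section{The two-color Soergel calculus}

This section lists the standard properties of $A_w$ that will be used; see \cite{E} and \cite[Section 5]{EW}. As in \cite{EP}, the realization is $\mathfrak{h}=\C\alpha_s^\vee\oplus\C\alpha_t^\vee$, with $\alpha_s(\alpha_s^\vee)=\alpha_t(\alpha_t^\vee)=2$ and $\alpha_s(\alpha_t^\vee)=\alpha_t(\alpha_s^\vee)=-2$. In particular,
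\begin{equation}\label{roots}
\alpha_t=-\alpha_s.
\end{equation}
Let $R=S(\mathfrak{h}^*)$, with $\mathfrak{h}^*$ in degree $2$. For $u\in\{s,t\}$ one has $u(\alpha_u)=-\alpha_u$, and the Demazure operator is $\partial_uf=(f-uf)/\alpha_u$.

Let $w=u_1\cdots u_N$ be the reduced expression of $w$, so that the colors $u_j$ alternate. The graded algebra $A_w$ is the endomorphism algebra of $(u_1,\ldots,u_N)$ in the diagrammatic Soergel category, modulo the diagrams with a homogeneous polynomial of positive degree in their leftmost region. Its identity consists of $N$ vertical strands, which divide the strip into regions $0,\ldots,N$, from left to right. Let $f^{(j)}$ be the identity diagram with $f\in R$ placed in region $j$. Let $\X_j$ be the identity diagram with its $j$-th strand broken into two pieces, each ending in a dot. The maps $f\mapsto f^{(j)}$ are algebra homomorphisms with commuting images, and the defining relations of $A_w$ include
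\begin{align}
f^{(j-1)}&=(u_jf)^{(j)}+(\partial_{u_j}f)^{(j)}\X_j, \label{forcing}\\
f^{(0)}&=0\quad\text{for $f$ homogeneous of positive degree.}\label{left}
\end{align}

Soergel diagrams act on Bott--Samelson bimodules. Therefore $A_w$ acts on
\[
M_w=\C\otimes_{R^{u_1}}R\otimes_{R^{u_2}}\cdots\otimes_{R^{u_N}}R,
\]
where $f^{(j)}$, for $j\geq1$, multiplies the $j$-th copy of $R$ by $f$. Since $R=R^u\oplus R^u\alpha_u$, a basis of $M_w$ is given by
\begin{equation}\label{BS basis}
1\otimes\alpha_{u_1}^{a_1}\otimes\cdots\otimes\alpha_{u_N}^{a_N},\qquad (a_1,\ldots,a_N)\in\{0,1\}^N.
\end{equation}

\section{The Dot--Line algebra $DL_N$}

In this section, the Dot--Line relations are simplified by a change of variables, and the Soergel half of Theorem \ref{main} is deduced. Isomorphisms within a wider class of algebras of this kind are studied in \cite{L2}.

\begin{defi}\label{def DL}
$DL_N$ is the commutative unital $\C$-algebra with generators $X_1,\ldots,X_N$ of degree $2$ and relations $X_j^2=-2X_j\sum_{i<j}X_i$ for $1\leq j\leq N$.
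\end{defi}

\begin{lem}\label{change}
Let $Z_j=X_1+\cdots+X_j$. Then $DL_N=\C[Z_1,\ldots,Z_N]/(Z_1^2,\ldots,Z_N^2)$. The square-free monomials in the $Z_j$ form a basis, and so do the square-free monomials in the $X_j$.
\end{lem}

\begin{proof}
With $Z_0=0$, the $j$-th relation reads $Z_j^2=Z_{j-1}^2$. This gives the presentation and the first basis. The product $\prod_{j\in J}X_j=\prod_{j\in J}(Z_j-Z_{j-1})$ equals $\prod_{j\in J}Z_j$ plus a combination of square-free monomials with smaller sum of indices. This gives the second basis.
\end{proof}

\begin{teo}\label{soergel}
The rule $\eta(X_j)=\X_j$ defines an injective homomorphism of graded algebras $DL_N\to A_w$, with image $\mathcal{DL}_N$.
\end{teo}

\begin{proof}
Put $\Z_0=0$ and $\Z_j=\frac12\alpha_{u_j}^{(j)}$ for $1\le j\le N$. The polynomial $\alpha_s^2=\alpha_t^2$ is fixed by $s$ and $t$, so \eqref{forcing} moves it to region $0$, where it vanishes. Hence $\Z_j^2=0$, and $\eta(Z_j)=\Z_j$ defines a graded homomorphism. It is injective, because the square-free monomials in the $\Z_j$ send $1\otimes\cdots\otimes1$ to non-zero multiples of the distinct vectors \eqref{BS basis}. Finally, \eqref{forcing} with $f=\frac12\alpha_{u_j}$, together with \eqref{roots} and \eqref{left}, gives $\X_j=\Z_j-\Z_{j-1}=\eta(X_j)$. The image is therefore $\mathcal{DL}_N$, by Lemma \ref{change}.
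\end{proof}

\section{The blob algebra}

This section states the results on which the other half of the proof relies. Let $I=\mathbb{Z}/l\mathbb{Z}$. Since $l$ is odd, $2$ is invertible in $I$, and there is a unique $k\in I$ with $2k=m$. The transposition $s_r=(r,r+1)$ acts on $n$-tuples and on polynomials in $n$ variables.

\begin{defi}
The \emph{KLR algebra} $H$ is generated by $e(\bi)$ for $\bi\in I^n$, by $y_1,\ldots,y_n$, and by $\psi_1,\ldots,\psi_{n-1}$, with the following relations. The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_r$ commute with each other and with the $e(\bi)$. The element $\psi_r$ commutes with $y_p$ for $p\neq r,r+1$, and with $\psi_p$ for $|p-r|>1$. Lastly, $\psi_re(\bi)=e(s_r\bi)\psi_r$ and
\begin{align*}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)&=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
\psi_r^2e(\bi)&=\begin{cases}0,&\text{if } i_{r+1}=i_r;\\ \pm(y_{r+1}-y_r)e(\bi),&\text{if } i_{r+1}=i_r\pm1;\\ e(\bi),&\text{otherwise,}\end{cases}\\
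(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)&=\begin{cases}\pm e(\bi),&\text{if } i_{r+2}=i_r\text{ and } i_{r+1}=i_r\pm1;\\0,&\text{otherwise.}\end{cases}
\end{align*}
It is graded, $H=\bigoplus_{d\in\mathbb{Z}}H_d$, with $\deg e(\bi)=0$ and $\deg y_r=2$. The degree of $\psi_re(\bi)$ is $-2$ if $i_{r+1}=i_r$, is $1$ if $i_{r+1}=i_r\pm1$, and is $0$ otherwise.
\end{defi}

\begin{teo}\label{blob}
The blob algebra has the following properties.
\begin{enumerate}
\item[\rm(a)] {\rm\cite{MS}} Its dimension is $\binom{2n}{n}$, the number of blobbed Temperley--Lieb diagrams.
\item[\rm(b)] {\rm\cite[Corollary 3.6]{PR}} It is the quotient of $H$ by the two-sided ideal generated by
\begin{equation}\label{ideal}
y_1e(\bi)\ \ (i_1=\pm k),\qquad e(\bi)\ \ (i_1\neq\pm k),\qquad e(\bi)\ \ (i_1=\pm k,\ i_2=i_1-1).
\end{equation}
\end{enumerate}
\end{teo}

The same symbols will be used for elements of $H$ and for their images in $b_n$. Let $P=\bigoplus_{\bi\in I^n}\C[x_1,\ldots,x_n]1_{\bi}$, and write its elements as $f=\sum_{\bi}f_{\bi}1_{\bi}$. The \emph{polynomial representation} of $H$ is due to Khovanov and Lauda \cite[Section 2.3]{KL} and to Rouquier \cite[Proposition 3.12]{R}. With the signs above, it takes the following form.

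\begin{teo}\label{poly}
$H$ acts on $P$. The idempotent $e(\bi)$ projects onto the summand indexed by $\bi$, the element $y_r$ multiplies by $x_r$, and
\begin{equation}\label{psi}
(\psi_rf)_{\bi}=\begin{cases}\bigl(s_r(f_{\bi})-f_{\bi}\bigr)/(x_r-x_{r+1}),&\text{if } i_{r+1}=i_r;\\ (x_{r+1}-x_r)\,s_r(f_{s_r\bi}),&\text{if } i_{r+1}=i_r+1;\\ s_r(f_{s_r\bi}),&\text{otherwise.}\end{cases}
\end{equation}
\end{teo}

Set $\deg x_r=2$ and $\deg1_{\bi}=\#\{(p,r): p<r,\ i_p=i_r+1\}$. Then $\deg 1_{s_r\bi}-\deg 1_{\bi}$ is $\pm1$ if $i_{r+1}=i_r\pm1$, and is $0$ otherwise. By \eqref{psi}, this makes $P$ a graded $H$-module. It is zero in negative degrees.

\section{The lower degree principle}

The goal of this section is a necessary and sufficient condition for a homogeneous element of $H$ to vanish in $b_n$. It is obtained by evaluating $P$ at the vertices of a cube.

\subsection{Combinatorics}

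Let $\Omega=\{\pm1\}^n$. An element $\ep\in\Omega$ is called a \emph{walk}, and its position at level $r$ is $\ep_1+\cdots+\ep_r$. Walks correspond to standard one-line bitableaux: the entry $r$ lies in the first component if $\ep_r=1$, and in the second if $\ep_r=-1$. The \emph{residue sequence} $\bi(\ep)\in I^n$ is given by
\[
i_r(\ep)=\ep_rk+\#\{p<r:\ep_p=\ep_r\}.
\]
Two properties are immediate:
\begin{align}
\ep_r=\ep_{r+1}&\ \Longrightarrow\ i_{r+1}(\ep)=i_r(\ep)+1,\label{straight}\\
\ep_r\neq\ep_{r+1}&\ \Longrightarrow\ \bi(s_r\ep)=s_r\bi(\ep).\label{hook}
\end{align}
Let $h_r(\ep)=m+\ep_1+\cdots+\ep_r\in I$, so that $h_r(\ep)=0$ exactly when the walk is on a wall at level $r$. Since $2\,\#\{p\leq r:\ep_p=\ep_{r+1}\}=\sum_{p\leq r}(1+\ep_p\ep_{r+1})$, one has
\begin{equation}\label{residue}
2\,i_{r+1}(\ep)=r+\ep_{r+1}h_r(\ep)\qquad(0\leq r<n).
\end{equation}

\begin{defi}
The \emph{contacts} of a walk $\omega$ are the levels $r<n$ with $h_r(\omega)=0$. They are positive, since $h_0(\omega)=m\neq0$. If they are $r_1<\cdots<r_N$, put $r_0=0$ and $r_{N+1}=n$. The \emph{blocks} of $\omega$ are the sets $B_j=\{r:r_j<r\leq r_{j+1}\}$ for $0\leq j\leq N$.
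\end{defi}

It is known that two walks have the same residue sequence exactly when they differ by reflections in walls; compare \cite[Section 5.1]{EP}. The next lemma proves this in the form needed later.

\begin{lem}\label{cube}
Let $\omega$ be a walk with blocks $B_0,\ldots,B_N$. The walks with residue sequence $\bi(\omega)$ are the walks $\omega^\sigma$, for $\sigma\in\{\pm1\}^N$, defined by
\[
\omega^\sigma_r=\sigma_j\omega_r\quad\text{for } r\in B_j,\qquad\text{where }\sigma_0=1.
\]
\end{lem}

\begin{proof}
Given $\ep\in\Omega$, put $\tau_0=1$ and $\tau_r=\ep_r\omega_r$. Then $\ep$ is of the form $\omega^\sigma$ if and only if $\tau_{r+1}=\tau_r$ whenever $h_r(\omega)\neq0$. As $2$ is invertible in $I$, this means that
\begin{equation}\label{star}
\tau_{r+1}h_r(\omega)=\tau_rh_r(\omega)
\end{equation}
for all $0\leq r<n$. Suppose that \eqref{star} holds at all levels less than $r$. Adding one step at a time gives $h_r(\ep)=\tau_rh_r(\omega)$. By \eqref{residue}, the equality $i_{r+1}(\ep)=i_{r+1}(\omega)$ is then equivalent to \eqref{star} at level $r$. The lemma follows by induction on $r$.
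\end{proof}

\subsection{Evaluation on walks}

Let $V$ be the space of functions $\Omega\to\C$, and define
\[
\ev:P\to V,\qquad \ev(f)(\ep)=f_{\bi(\ep)}(\ep_1,\ldots,\ep_n).
\]
Every function on $\Omega$ is the restriction of a polynomial, so $\ev$ is surjective.

\begin{lem}\label{action}
The action of $H$ on $P$ descends to a representation $\rho:H\to\operatorname{End}(V)$. In it, $y_r$ multiplies by the coordinate $\ep_r$, and $e(\bi)$ multiplies by the indicator function of $\{\ep:\bi(\ep)=\bi\}$. Moreover, $\dim\rho(H)\geq\binom{2n}{n}$.
\end{lem}

\begin{proof}
The assertions about $y_r$ and $e(\bi)$ are clear. Let $F=\ev(f)$, and evaluate \eqref{psi} at $\ep$, with $\bi=\bi(\ep)$. If $\ep_r=\ep_{r+1}$, then the second case applies by \eqref{straight}, and the factor $x_{r+1}-x_r$ gives $\ev(\psi_rf)(\ep)=0$. If $\ep_r\neq\ep_{r+1}$, then $x_{r+1}-x_r$ takes the value $\pm2$, and $f_{s_r\bi}(s_r\ep)=F(s_r\ep)$ by \eqref{hook}. In each of the three cases, this gives
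\begin{equation}\label{seminormal}
\ev(\psi_rf)(\ep)=c\,F(s_r\ep)+c'F(\ep),\qquad c\neq0,
\end{equation}
where the scalars $c$ and $c'$ depend only on $r$ and $\ep$. Thus $\ev(\psi_rf)$ depends only on $F$, and the action descends.

Let $E_{\ep,\ep'}$ be the matrix units of $\operatorname{End}(V)$. Polynomials in the $y_r$ give every $E_{\ep,\ep}$. If $\ep_r\neq\ep_{r+1}$, then \eqref{seminormal} gives $E_{\ep,\ep}\,\rho(\psi_r)\,E_{s_r\ep,s_r\ep}=c\,E_{\ep,s_r\ep}$. Taking products, $\rho(H)$ contains $E_{\ep,\ep'}$ whenever $\ep'$ is a rearrangement of $\ep$. There are $\sum_a\binom{n}{a}^2=\binom{2n}{n}$ such pairs.
\end{proof}

Write $H_{<d}=\bigoplus_{p<d}H_p$, and define $H_{\leq d}$ and $P_{\leq d}$ similarly.

\begin{teo}[Lower degree principle]\label{LDP}
An element $a\in H_d$ is zero in $b_n$ if and only if $\rho(a)\in\rho(H_{<d})$.
\end{teo}

\begin{proof}
The subspaces $G_d=\rho(H_{\leq d})$ form an increasing filtration of the finite-dimensional algebra $G=\rho(H)$. Their union is $G$, and $G_dG_{d'}\subset G_{d+d'}$. Choose $D$ with $\ev(P_{\leq D})=V$. Since $P$ is zero in negative degrees, $H_{<-D}$ annihilates $P_{\leq D}$, and so $G_d=0$ for $d<-D$. Hence $\gr G=\bigoplus_dG_d/G_{d-1}$ has the same dimension as $G$. Consider the surjective algebra homomorphism
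\[
\pi:H\to\gr G,\qquad \pi(a)=\rho(a)+G_{d-1}\quad(a\in H_d).
\]

The elements \eqref{ideal} lie in the kernel of $\pi$. Indeed, the residue sequence of a walk $\ep$ has $i_1=\ep_1k$ and $i_2\in\{i_1+1,-i_1\}$. Neither value of $i_2$ equals $i_1-1$, because $2\neq0$ and $m\neq\pm1$ in $I$. So the idempotents in \eqref{ideal} act as zero on $V$. Also $k\neq-k$, so $i_1$ determines $\ep_1$. Thus, for $i_1=\pm k$, the element $y_1e(\bi)$ acts as $\pm e(\bi)$, which has lower degree.

By Theorem \ref{blob}(b), $\pi$ induces a surjection $b_n\to\gr G$. By Lemma \ref{action} and Theorem \ref{blob}(a),
\[
\dim\gr G=\dim G\geq\binom{2n}{n}=\dim b_n,
\]
so this surjection is an isomorphism. Therefore $a\in H_d$ is zero in $b_n$ if and only if $\rho(a)\in G_{d-1}$.
\end{proof}

\section{Commutative subalgebras of $b_n(q,m)$}

For $\bi\in I^n$, let $Y(\bi)\subset b_n$ be the algebra generated by $e(\bi)$ and $y_1e(\bi),\ldots,y_ne(\bi)$. If $\bi$ is not the residue sequence of a walk, then $e(\bi)=0$ by Theorem \ref{LDP}. This section determines $Y(\bi)$ in all remaining cases.

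\begin{teo}\label{general}
Let $\omega$ be a walk with contacts $r_1<\cdots<r_N$ and blocks $B_0,\ldots,B_N$, and let $\bi=\bi(\omega)$. Put $z_0=0$ and $z_j=\omega_{r_j+1}\,y_{r_j+1}e(\bi)$ for $1\leq j\leq N$. Then, in $b_n$,
\begin{equation}\label{linear}
y_re(\bi)=\omega_rz_j\qquad\text{for } r\in B_j,
\end{equation}
and $Z_j\mapsto z_j$ defines an isomorphism of graded algebras $DL_N\to Y(\bi)$.
\end{teo}

\begin{proof}
\emph{Relations.} Let $r\in B_j$. By Lemmas \ref{cube} and \ref{action}, $\omega_ry_re(\bi)$ acts on $V$ as multiplication by the function that equals $\sigma_j$ at each $\omega^\sigma$ and vanishes at all other walks. Therefore, $\omega_ry_re(\bi)$ acts as $e(\bi)$ if $j=0$, and as $z_j$ if $j\geq1$. Moreover, $z_j^2$ acts as $e(\bi)$ for $j\geq1$. Theorem \ref{LDP} now gives \eqref{linear} and $z_j^2=0$ in $b_n$. By Lemma \ref{change}, $Z_j\mapsto z_j$ defines a graded surjection $DL_N\to Y(\bi)$.

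\emph{Injectivity.} The kernel is graded. Let $g$ be an element of it that is a linear combination of square-free monomials in the $Z_j$, each with $d$ factors. By Theorem \ref{LDP}, $g(z_1,\ldots,z_N)e(\bi)$ acts on $V$ as some $a\in H_{<2d}$. Since $P$ is a graded module, the component $f=(a1_{\bi})_{\bi}$ is a polynomial of ordinary degree less than $d$. Applying both operators to $\ev(1_{\bi})$ and evaluating at $\omega^\sigma$ gives
\[
g(\sigma_1,\ldots,\sigma_N)=f(\omega^\sigma)\qquad\text{for all }\sigma\in\{\pm1\}^N.
\]
Each coordinate of $\omega^\sigma$ is a constant or $\pm\sigma_j$, and $\sigma_j^2=1$. So the right-hand side is a combination of square-free monomials in the $\sigma_j$ with fewer than $d$ factors. The square-free monomials are linearly independent functions, being the distinct characters of the group $\{\pm1\}^N$. Hence $g=0$.
\end{proof}

\section{Isomorphism between $Y_n(\lambda)$ and the Dot--Line algebra}

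It remains to specialize Theorem \ref{general}. Let $\delta=1$ if $\lambda_1>\lambda_2$, and $\delta=-1$ otherwise. By definition, $\bi^\lambda$ is the residue sequence of the walk
\[
\omega=(\underbrace{-1,1,\ldots,-1,1}_{2\mu},\ \underbrace{\delta,\ldots,\delta}_{n-2\mu}),
\]
which corresponds to the bitableau $\mathfrak{t}^\lambda$ of \cite{EP}. Thus $Y_n(\lambda)=Y(\bi(\omega))$.

\begin{proof}[Proof of Theorem \ref{main}]
Up to level $2\mu$, the walk $\omega$ visits only $0$ and $-1$, which are not walls. It then runs straight from $0$ to $\lambda_1-\lambda_2\in\mathcal{A}^w$, and meets each of the $N=\ell(w)$ walls in between once. Its contacts are therefore the levels $\underline{1},\ldots,\underline{N}$ of \eqref{levels}.

Now $\underline{j}\in B_{j-1}$ and $\underline{j}+1\in B_j$, and $\omega_{\underline{j}}=\omega_{\underline{j}+1}=\delta$. Hence \eqref{linear} gives $Y_j=\delta(z_j-z_{j-1})$, which is the image of $\delta X_j$ under the isomorphism of Theorem \ref{general}. Composing that isomorphism with the automorphism $X_j\mapsto\delta X_j$ of $DL_N$ yields $\Phi$. The assertions about $\eta$ are Theorem \ref{soergel}, and the bases come from Lemma \ref{change}.
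\end{proof}

\begin{exa}
Take $l=5$, $m=2$ and $\lambda=(18,3)$, as in \cite[Section 6]{EP}. The contacts are $9$, $14$ and $19$. So $y_re(\bi^\lambda)$ equals $0$, $z_1$, $z_2$ and $z_3$ on the blocks $[1,9]$, $[10,14]$, $[15,19]$ and $[20,21]$, respectively, and $Y_{21}(\lambda)=\C[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$. The identity $Y_3y_{20}=-Y_3(Y_1+Y_2)$, obtained there with diagrams, becomes $(z_3-z_2)(z_3+z_2)=0$.
\end{exa}

\end{document}
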